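# Computing the proportional veto core in subcubic time

Claude

*Autonomous unpublished manuscript*

**Abstract.** The proportional veto core consists of the candidates that no coalition can strike off when veto power is proportional to size. Ianovski and Kondratev showed that it can be computed with one maximum flow per candidate. With $n$ voters and $m$ candidates this costs about $nm^2$, even if each flow takes linear time. We give a randomised algorithm that computes the whole core, exactly and for every profile, in time $nm^2\min(n,m)^{-1/8}(n+m)^{o(1)}$. For $n=m$ this is $n^{2.875+o(1)}$. We also show that for $n\ge m$ any polynomial improvement on $nm^2$ yields subcubic Boolean matrix multiplication, and that the exponent of $m$ cannot be lowered for small electorates unless the Orthogonal Vectors conjecture fails.

## 1 Introduction

Ninety colleagues must pick one of three venues, and their opinions are as follows:

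- 50 rank them $a\succ b\succ c$.
- 40 rank them $c\succ b\succ a$.

A majority vote gives $a$, the last choice of a large minority. If instead any group of more than a third may strike off one venue, then $a$ and $c$ disappear and the compromise $b$ remains. With three venues this can be seen at a glance. With a thousand people ranking a thousand proposals, we need an algorithm.

Mueller (1978) gave veto rights to individuals. Moulin (1981) gave them to coalitions, in proportion to their size, and proved that some candidate always survives. The survivors form the *proportional veto core*. Ianovski and Kondratev (2021, 2023) reduced the survival of one candidate to a maximum flow problem, and so computed the core in time $O(m\max(n^3,m^3))$.

Later work also tests the candidates one at a time. Kizilkaya and Kempe (2023) characterised a weighted version of the core by matchings in the domination graphs of Gkatzelis et al. (2020), and Dong et al. (2026) adapted the flow test to related cores. Substituting the almost-linear flow algorithm of Chen et al. (2022) gives time $nm^2(n+m)^{o(1)}$, which is the best previous bound we know of. No flow algorithm can improve it further, since the $m$ networks may have $\Theta(nm^2)$ arcs between them. The profile, however, has only $nm$ entries.

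### 1.1 Our contribution

We compute the core in time $nm^2\min(n,m)^{-1/8}(n+m)^{o(1)}$ (Theorem 10). This is a polynomial improvement whenever $n$ and $m$ are polynomially related. The algorithm solves all $m$ flow problems exactly while examining only a small part of each, and it chooses that part by matrix products shared among the candidates. It is Monte Carlo, and it is not meant to be practical.

Ideally the core would be computable in time linear in the profile. We show that this would give quadratic-time triangle detection (Proposition 11) and refute the Orthogonal Vectors conjecture (Proposition 12). We do not determine the optimal exponent for $n=m$.

Several ingredients are borrowed. Sampling constraints and adding the violated ones is due to Clarkson (1995); see Blikstad et al. (2022) and Assadi (2024) for constraint generation in matching. Our interior point method follows van den Brand et al. (2023) and Chen et al. (2024). Liu (2025) used the existence of dual potentials in that setting, whereas we need to compute them. The matrix products combine the bucketing of Matoušek (1991) with the blockwise witness search of Czumaj et al. (2007). Attending rarely to edges that are long in some vertex order is an idea found in Bernstein et al. (2024). Feder and Motwani (1995) replaced bicliques by stars; our stars replace sets that need not be bicliques.

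## 2 Preliminaries

Let $\mathcal V$ be a set of $n$ voters and $\mathcal C$ a set of $m$ candidates, with voter $i$ holding a linear order $\succ_i$ on $\mathcal C$. Put $U=\mathcal V\cup\mathcal C$, $N=n+m$ and $k=\min(n,m)$, so that $N\le 2nm/k$. The notation $O^*(\cdot)$ hides factors of $N^{o(1)}$. "With high probability" (w.h.p.) means with failure probability at most $N^{-C}$, for any constant $C$ chosen in advance.

**Definition 1** (Moulin, 1981). A candidate $c$ is *blocked* if there are $T\subseteq\mathcal V$ and $B\subseteq\mathcal C$ such that $b\succ_i c$ for all $i\in T$ and $b\in B$, and
$$m-|B|\le\lceil m|T|/n\rceil-1 .$$
The *veto core* is the set of candidates that are not blocked.

The *domination graph* $G_c=(U,E)$ has an edge $ia$ whenever $c\succeq_i a$. After reading the profile we can test any pair in constant time. A set $S\subseteq U$ is *closed* if it contains every neighbour of each of its voters. Give each voter weight $w_i=-m$ and each candidate weight $w_a=n$, and let $\mathrm{OPT}$ be the least weight of a closed set. The following is a form of the known Hall-type characterisation (Kizilkaya and Kempe, 2023).

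**Lemma 2.** *Candidate $c$ is blocked if and only if $\mathrm{OPT}<0$.*

*Proof.* The set $T\cup(\mathcal C\setminus B)$ is closed exactly when everyone in $T$ prefers all of $B$ to $c$. Its weight is $n(m-|B|)-m|T|$, which is negative exactly when the inequality of Definition 1 holds. ∎

In the opening example, $a$ and the 40 voters who rank it last form a closed set of $G_a$ with weight $90-120<0$.

A *potential* is a vector $y\in[0,1]^U$ in which every edge $ia$ has non-negative *slack* $s_{ia}(y)=y_a-y_i$. An edge with zero slack is *tight*. The sets $\{v:y_v>\theta\}$, for $\theta\in(0,1)$, are closed and their indicators average to $y$. Hence every potential has $w\cdot y\ge\mathrm{OPT}$.

For the analysis we fix a closed set $S^*$ of weight $\mathrm{OPT}$. An edge is *cut* if exactly one of its ends is in $S^*$. Its slack under the indicator of $S^*$ is then 1.

## 3 Computing the core

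We approach $\mathrm{OPT}$ through a sequence of potentials, halving the error each time. Edges with large slack in the current potential can be ignored until they are violated, and averaging repairs the violations. Most of the remaining edges lie in clusters that $S^*$ barely splits, and these can be replaced by stars. What is left is sparse enough to list.

The algorithm runs for all candidates in lockstep, and we suppress $c$ from the notation. The parameters are
$$j=\lceil k^{1/8}\rceil,\qquad h=\lceil k^{0.26}\rceil,\qquad L=\left\lceil\sqrt{2\log_2N}\right\rceil,\qquad \sigma=\frac1{hL}.$$
Note that $hjN=O(nm/j)$.

### 3.1 Tools

Lemmas 3–5 are proved in Appendix A.

Divide each voter's ranking into $j$ consecutive *tiers* of at most $\lceil m/j\rceil$ candidates. An edge $ia$ of $G_c$ is *fine* if $i$ puts $a$ and $c$ in the same tier, and *coarse* otherwise. There are $O(nm/j)$ fine edges.

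A *request* specifies, for each $c$, some rectangles $A\times B\subseteq\mathcal V\times\mathcal C$ whose sides are pairwise disjoint. Its answer lists, for each $c$, the coarse edges of $G_c$ in these rectangles.

**Lemma 3.** *A request can be answered, for all candidates together, in time*

(a) *$O^*(nm^2/(jh))$, if each $c$ has one rectangle, containing $O^*(jN)$ edges;*

(b) *$O^*(nm^2/j)$, if each $c$ has at most $j$ rectangles, containing $O^*(nm/h)$ edges in total.*

A *sample* is a set $R\subseteq\mathcal V\times\mathcal C$ containing each pair independently with probability $1/j$. It can be drawn in time $O^*(nm/j)$ w.h.p.

**Lemma 4.** *Fix a family of $N^{O(N)}$ sets of pairs, and then draw a sample $R$. W.h.p. every set $F$ in the family satisfies $|F|\le 2j|F\cap R|+O(jN\log N)$.*

The constraints we have collected are stored in a *network*. This is a directed multigraph $D$ on $U$, a root $o$, and some extra vertices of weight zero called *hubs*. Every $v\ne o$ has an arc $ov$ of cost 0 and an arc $vo$ of cost 1. All other arcs have cost 0, avoid $o$, and form no directed cycle. An edge $ia$ of $G_c$ is stored as an arc from $i$ to $a$.

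A vector $y$ with $y_o=0$ *satisfies* $D$ if $s_e(y)=\kappa_e+y_v-y_u\ge0$ for every arc $e=uv$, where $\kappa_e$ is the cost. All coordinates and slacks then lie in $[0,1]$. Let $\operatorname{val}(D)$ be the minimum of $w\cdot y$ over such vectors.

**Lemma 5.** *Suppose a network on $N'$ vertices receives $r$ adaptively chosen batches of zero-cost arcs, and remains a network with at most $M$ arcs. Let $\lambda>0$ satisfy $\lambda\|w\|_1\le M^{O(1)}$, and suppose the insertions raise $\lambda\operatorname{val}(D)$ by $O(M)$ in total. Then w.h.p., in total time $(M+rN')M^{o(1)}$, we can output before each batch a vector $y$ with positive slack on all current arcs such that every $z$ satisfying the current network obeys*
$$\lambda\,w\cdot y+\frac13\sum_e\frac{s_e(z)}{s_e(y)}\le\lambda\,w\cdot z+5M.\tag{1}$$

It matters that the time is not $rM$. Solving each round from scratch would cancel our saving.

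**Proposition 6** (Saranurak and Wang, 2019). *Given a graph with $\mu$ edges, loops allowed, and $\phi\in(0,1)$, we can w.h.p. partition its vertices into clusters in time $O(\mu\phi^{-1}\log^4\mu)$, so that:*

- *$O(\phi\mu\log^3\mu)$ edges join different clusters;*
- *whenever a cluster is split in two, the number of edges between the two sides is at least $\phi$ times the smaller of their degree sums.*

### 3.2 Refining a sketch

**Definition 7.** A *$K$-sketch* is a potential $y^0$ and a network $D$ containing all fine edges, such that:

1. $w\cdot y^0\le\mathrm{OPT}+K$ and $\operatorname{val}(D)\ge\mathrm{OPT}-K$;
2. the indicator of $S^*$ extends to a vector $z^*$ satisfying $D$;
3. every edge $ia$ with $s_{ia}(y^0)<\sigma$ is *implied*, meaning that $D$ has a path from $i$ to $a$ avoiding $o$.

Adding edges of $G_c$ to $D$ preserves these properties. Throughout, $\tfrac12\le K\le 2nm$, and $M=O^*(nm/j)$ is a number such that $D$ never has more than $M/2$ arcs. Also $D$ has $O^*(N)$ vertices. We check both size bounds in the proof of Theorem 10.

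**Lemma 8.** *Given a $K$-sketch, a fresh sample $R$ and a set $Q\subseteq R\cap E$, we can w.h.p. add $O^*(nm/j)$ edges to $D$ and find a potential $\hat y$, with coordinates that are multiples of $1/h$, such that:*

(a) *$w\cdot\hat y\le\mathrm{OPT}+K/2$ and $\operatorname{val}(D)\ge\mathrm{OPT}-K/2$;*

(b) *only $O(|Q|/h)$ edges of $Q$ are both cut and tight in $\hat y$.*

*This takes $O^*(h)$ requests of the kind in Lemma 3(a), and $O^*(nm/j)$ further time per candidate.*

*Proof.* Add $R\cap E$ to $D$. For the duration of this proof, also add $\lfloor M/(2|Q|)\rfloor\ge M/(4|Q|)$ parallel copies of each edge of $Q$.

Apply Lemma 5 with $\lambda=40M/K$. This is allowed because $\operatorname{val}(D)$ stays between $\mathrm{OPT}-K$ and $\mathrm{OPT}$. We use $r=\lceil3(\Lambda+1)/\sigma\rceil$ rounds, where $\Lambda$ is a large constant times $\ln N$.

In round $t$ we receive a vector $y^t$, draw $\theta_t$ uniformly from $(0,1)$, and put $S_t=\{v\in U:y^t_v>\theta_t\}$. We then insert all edges from voters in $S_t$ to candidates outside it. Since $y^t$ satisfies $D$, none of these edges is fine or belongs to $R$. Lemma 4, applied to the sets of edges leaving each of the $2^N$ subsets of $U$, shows that there are $O(jN\log N)$ of them. One request therefore lists them, and all rounds together add $O^*(hjN)$ edges.

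Let $\bar y$ be the average of the $y^t$, restricted to $U$, and set
$$y=\tfrac14y^0+\tfrac34\bar y .$$

We first show that $y$ is a potential. Fix an edge $ia$, and let $d_t=\max(0,y^t_i-y^t_a)$. Given the past, the edge is inserted in round $t$ with probability $d_t$, and after its insertion every $d_t$ is zero.

Let $X_t=\exp(d_1+\dots+d_t)$ if the edge is not inserted in the first $t$ rounds, and $X_t=0$ otherwise. As $(1-d)\exp(d)\le1$, this is a non-negative supermartingale with $X_0=1$. The probability that it ever exceeds $\exp(\Lambda)$ is therefore at most $\exp(-\Lambda)$. If $\sum_td_t>\Lambda+1$, it does exceed this value just before the last round with $d_t>0$. So w.h.p. $\sum_td_t\le\Lambda+1$ for every edge, and hence $s_{ia}(\bar y)\ge-\sigma/3$.

An edge with slack at least $\sigma$ in $y^0$ thus has non-negative slack in $y$. Any other edge is implied, so it has non-negative slack in $y^0$ and in every $y^t$. Hence $y$ is a potential.

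Next we bound the weights. By (1),
$$w\cdot y^t\le\operatorname{val}(D)+K/8\le\mathrm{OPT}+K/8,$$
so $w\cdot y\le\mathrm{OPT}+K/2$. On the other hand $w\cdot y\ge\mathrm{OPT}$, which forces $w\cdot\bar y\ge\mathrm{OPT}-K/3$. Some round therefore has $w\cdot y^t\ge\mathrm{OPT}-K/3$. From that round on, $\operatorname{val}(D)\ge\mathrm{OPT}-K/3-K/8>\mathrm{OPT}-K/2$.

For $\theta\in[0,1)$, the vector $\lfloor hy+\theta\rfloor/h$ is a potential, and its average over $\theta$ is $y$. By sorting fractional parts we find a $\theta$ for which the weight is at most $w\cdot y$. Call this potential $\hat y$. This proves (a).

For (b), take $z=z^*$ in (1) and use $w\cdot y^t\ge\mathrm{OPT}-K$. Summing only over the copies of the edges of $Q$, we get $\sum_e s_e(z^*)/s_e(y^t)\le135M$. The function $1/x$ is convex and $s_e(y)\ge\frac34s_e(\bar y)$, so over the same arcs
$$\sum_e\frac{s_e(z^*)}{s_e(y)}\le180M.$$
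An edge that is tight in $\hat y$ has $s_e(y)<1/h$. If it is also cut, each of its copies contributes more than $h$ to this sum. There are therefore at most $720|Q|/h$ such edges. ∎

**Lemma 9.** *Let $F\subseteq E$ be fixed before the sample $R$ is drawn, let $Q=R\cap F$, and let $\hat y$ be as in Lemma 8. Given $Q$ and $\hat y$, we can find in time $O^*(nm/j)$ a partition $\Pi$ of $U$ such that w.h.p.:*

(a) *no part contains both a voter in $S^*$ and a candidate outside $S^*$;*

(b) *at most $2^{-L}|F|+O^*(nm/h)$ edges of $F$ are tight in $\hat y$ and join different parts.*

*Proof.* Let $\nu$ be the measure giving mass $1/n$ to each voter and $1/m$ to each candidate. Form a graph on $U$ from the tight edges of $Q$, with $\lceil(|Q|+1)\nu(v)\rceil$ loops at each $v$. It has $O(|Q|+N)$ edges. Apply Proposition 6 with $\phi$ a small constant times $2^{-L}/\log^3N$, so that at most $2^{-L-2}(|Q|+N)$ edges join different clusters. Note that $1/\phi=N^{o(1)}$.

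The edges between the two sides of $S^*$ within a cluster $W$ are cut and tight. By Lemma 8(b),
$$\min\{\nu(W\cap S^*),\ \nu(W\setminus S^*)\}\le\gamma,\qquad\text{where }\gamma=\Theta\!\left(\frac1{h\phi}\right).\tag{2}$$

For $v\in W$, let $\delta(v)$ be the $\nu$-measure of the neighbours of $v$ in $W$, taken in the whole graph $G_c$. By testing $O(h\log N)$ random pairs per vertex, we label the vertices *heavy* or *light* so that, w.h.p., heavy vertices have $\delta(v)>\gamma$ and light ones have $\delta(v)<2\gamma$. The heavy vertices of each cluster form one part of $\Pi$. Each light vertex is a part by itself.

If a heavy voter of $W$ is in $S^*$, then so are all its neighbours, and $\nu(W\cap S^*)>\gamma$. If a heavy candidate of $W$ is outside $S^*$, then so are all its neighbours, and $\nu(W\setminus S^*)>\gamma$. By (2) these cannot both happen, which proves (a).

An edge counted in (b) either joins different clusters, or lies within a cluster and has a light end. There are at most $4\gamma nm=O^*(nm/h)$ edges of the second kind.

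For the first kind, consider any two partitions of $U$, and the edges of $F$ whose ends are together in the first and apart in the second. This defines at most $N^{2N}$ sets, fixed before $R$ is drawn. The level sets of $\hat y$ and the clusters give one of them. By Lemma 4, and since $|Q|\le2|F|/j+O(\log N)$ w.h.p., its size is at most
$$2j\cdot2^{-L-2}(|Q|+N)+O(jN\log N)\le2^{-L}|F|+O^*(jN).$$
As $jN=O(nm/h)$, this proves (b). ∎

### 3.3 The algorithm

**Theorem 10.** *The veto core can be computed w.h.p. in time*
$$\frac{nm^2}{\min(n,m)^{1/8}}\,(n+m)^{o(1)}.$$
*Within the same time we obtain a blocking coalition for every candidate outside the core.*

*Proof.* Let $y^0$ be the indicator of $\mathcal C$, in which every edge has slack 1. Let $D$ consist of the arcs at the root and the fine edges. This is a $K$-sketch for $K=\|w\|_1=2nm$.

We show how to turn a $K$-sketch into a $K/2$-sketch. Put $F_0=E$. For $p=1,\dots,L$, make the following *pass*.

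1. Draw a fresh sample $R$, and let $Q=R\cap F_{p-1}$.
2. Obtain $\hat y^p$ from Lemma 8, using the same $y^0$ and $K$ in every pass.
3. Obtain $\Pi_p$ from Lemma 9. For each part, add a hub to $D$, with arcs from the voters of the part to the hub and from the hub to the candidates of the part.
4. Let $F_p$ be the set of edges of $F_{p-1}$ that are tight in $\hat y^p$ and join different parts of $\Pi_p$.

The sets $F_p$ are not listed during the passes, but membership can be tested in time $O(L)$. Step 3 preserves the sketch. Indeed, by Lemma 9(a), we can extend $z^*$ by giving a hub the value 1 if its part has a voter in $S^*$, and 0 otherwise.

Since $2^{L^2}\ge nm$, Lemma 9(b) gives $|F_L|=O^*(nm/h)$. Let $y'$ be the average of $\hat y^1,\dots,\hat y^L$, and add $F_L$ to $D$.

We claim that $(y',D)$ is a $K/2$-sketch. Property 1 follows from Lemma 8(a), and property 2 has been maintained. For property 3, observe that slacks in $y'$ are multiples of $\sigma$. An edge with slack below $\sigma$ is therefore tight in every $\hat y^p$. Either it lies within a part of some $\Pi_p$ and is implied through a hub, or it belongs to $F_L$.

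It remains to list $F_L$. Its edges are exactly those that lie within a level set of $y'$ and join different parts of every $\Pi_p$. Level sets with at most $n/j$ voters contain at most $nm/j$ pairs in total, and we test these directly. There are at most $j$ other level sets.

Number the parts of each $\Pi_p$ in binary, and choose for each $p$ a bit position and a bit value. Let $A$ be the set of voters whose part numbers agree with all $L$ choices. Let $B$ be the set of candidates whose part numbers disagree with all $L$ choices. Request the rectangles $(A\cap Y)\times(B\cap Y)$, where $Y$ ranges over the remaining level sets.

Every edge in these rectangles belongs to $F_L$, so Lemma 3(b) applies. Conversely, distinct numbers differ in some bit, so every remaining coarse edge of $F_L$ appears for some choice. The number of choices is $(2\lceil\log_2N\rceil)^L=N^{o(1)}$. The fine edges are already in $D$.

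After $O(\log N)$ halvings we have $K<1$, so $\mathrm{OPT}\le w\cdot y^0<\mathrm{OPT}+1$. As $\mathrm{OPT}$ is an integer, $c$ is blocked if and only if $w\cdot y^0<0$. In that case some set $\{v:y^0_v>\theta\}$ has negative weight, and its voters form a blocking coalition.

There are $O(L\log N)=N^{o(1)}$ passes in all. Each pass, and each listing of $F_L$, adds at most $N$ hubs and $O^*(nm/j)$ arcs, and these bounds do not depend on $M$. So $M=O^*(nm/j)$ can be fixed in advance, as promised.

Altogether we make $O^*(h)$ requests of kind (a) and $N^{o(1)}$ of kind (b), and spend $O^*(nm/j)$ further time on each candidate. By Lemma 3 the total is $O^*(nm^2/j)$. There are polynomially many random events, so all of them go as required w.h.p. We abort if the time bound is exceeded. ∎

The proof uses only that $w$ is integral and polynomially bounded, starting from $K=\|w\|_1$. The theorem therefore also holds for the $(\mathbf p,\mathbf q)$-veto core of Kizilkaya and Kempe (2023), whenever the weights have a polynomially bounded common denominator. This includes the plurality veto core.

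## 4 Limits on computing the core

Our algorithm relies on fast matrix multiplication. The next result explains why.

**Proposition 11.** *Given a tripartite graph with parts $I,J,X$ of sizes $\rho s,s,s$, for positive integers $\rho$ and $s$, we can build in time $O(nm)$ a profile with $m=3s+1$ and $n=\rho m$, in which a vertex of $X$ is in the veto core if and only if it lies in a triangle.*

*Proof.* The candidates are $J$, $X$, a set $A$ of $s$ new candidates, and one more candidate $t$. Write $\Gamma(u)$ for the neighbourhood of a vertex $u$. We give the rankings from the bottom up, with unlisted candidates on top and arbitrary orders within sets.

- For each $x\in X$, $\rho$ voters report $x,\ X\setminus\{x\}$.
- For each $u\in I$, one voter reports $A,\ X\setminus\Gamma(u),\ J\cap\Gamma(u),\ X\cap\Gamma(u)$.
- For each $v\in J$, $\rho$ voters report $v,\ X\setminus\Gamma(v),\ t,\ X\cap\Gamma(v)$.
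- One voter reports $A,\ X$.
- The last $\rho-1$ voters report $t,\ X$.

By Lemma 2 and Hall's theorem, $c\in X$ is in the core if and only if the voters can be assigned to neighbours in $G_c$, with exactly $\rho$ voters per candidate. The first group has neighbours only in $X$. It must therefore fill $X$, and it always can.

Suppose $u,v,c$ is a triangle. Assign the voter of $u$ to $v$, and one voter of $v$ to $t$. The other voters of the second and fourth groups fill $A$, and everyone else takes their last choice.

Conversely, suppose an assignment exists. The second and fourth groups have $\rho s+1$ voters, too many for $A$. So the voter of some $u$ is assigned to some $v\in J\cap\Gamma(u)$, which requires $c\in\Gamma(u)$. One of the voters of $v$ is displaced and must go to $t$, which requires $c\in\Gamma(v)$. ∎

Triangle detection on $\rho s$ vertices splits into $\rho^2$ such instances. Hence computing the core in time $O((nm^2)^{1-\varepsilon})$, for $n=\Theta(m^a)$ with any fixed $a\ge1$, gives truly subcubic triangle detection. By Vassilevska Williams and Williams (2018), this in turn gives truly subcubic Boolean matrix multiplication.

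With few voters there is a different obstacle. The Orthogonal Vectors problem asks whether two sets of $s$ vectors in $\{0,1\}^d$ contain an orthogonal pair, one vector from each. It is conjectured that no algorithm solves it in time $s^{2-\varepsilon}d^{O(1)}$. The conjecture remains open despite the announced refutations of the Strong Exponential Time Hypothesis (see Chukhin, 2026).

**Proposition 12.** *If the veto core can be computed in time $m^{2-\varepsilon}n^{O(1)}$ for some $\varepsilon>0$, then the Orthogonal Vectors conjecture is false.*

*Proof.* Let the two sets $X$ and $Y$ be the candidates. For each coordinate $i$, one voter reports
$$\{x:x_i=0\}\ \succ\ \{y:y_i=1\}\ \succ\ \{x:x_i=1\}\ \succ\ \{y:y_i=0\}.$$
This voter prefers $x$ to $y$ unless $x_i=y_i=1$. Two more voters put $X$ above $Y$ and rank $Y$ in opposite orders. Thus $n=d+2$, and $y\in Y$ is Pareto-dominated exactly when it is orthogonal to some $x\in X$.

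Following Ianovski and Kondratev (2023), append $2s(n-1)$ new candidates at the bottom of every ranking, so that $m=2sn$. Blocking an original candidate now requires $2s|T|>m-|B|>2s(n-1)$, so $T=\mathcal V$. An original candidate is therefore blocked exactly when it is Pareto-dominated. An orthogonal pair exists if and only if the core omits a member of $Y$. ∎

Under the conjecture, then, the bound $m^{2+o(1)}$ is optimal when $n=m^{o(1)}$ and $n/\log m\to\infty$. When $n=m$, a gap remains between Theorem 10 and the cost of triangle detection, and we have not been able to close it.

**Open Problem 13.** For $n=m$, can the veto core be computed in time $n^{\omega+o(1)}$, where $\omega$ is the exponent of matrix multiplication?

## A Omitted proofs

**Proof of Lemma 3.** Suppose each $c$ has at most $t$ rectangles, and that there are $Z$ edges to list over all $c$. Choose a group size $\beta$, and divide the voters into $\lceil n/(\beta t)\rceil$ *blocks* of size at most $\beta t$, independently of $c$. For each $c$, divide the voters that a block shares with a rectangle into *groups* of size at most $\beta$. Each block then has at most $2t$ groups.

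Let $\tau_i(a)$ be the tier of $a$ for voter $i$, counted from the bottom. For each block and each $u\le2t$, multiply the Boolean matrices
$$P[c,(i,\tau)]=[\,i\text{ is in group }u\text{ of }c,\text{ and }\tau_i(c)=\tau\,],\qquad P'[(i,\tau),a]=[\,\tau_i(a)<\tau\,],$$
where $i$ ranges over the block. The entry $(c,a)$ of the product is non-zero exactly when $G_c$ has a coarse edge from that group to $a$. If so, and if $a$ belongs to the group's rectangle, we scan the group. Each scan finds a new edge. The cost is thus $O(\beta Z)$, plus $O(t+n/\beta)$ products of shape $m\times\beta tj\times m$.

Let $\omega(x)$ be the exponent of multiplying a $k\times k^x$ matrix by a $k^x\times k$ matrix. Splitting into such products, the shape $m\times O(k^x)\times m$ costs $O^*(m^2k^{\omega(x)-2})$. Vassilevska Williams et al. (2024, Table 1) prove
$$\omega(0.4)\le2.009541,\qquad\omega(0.6)\le2.092631,\qquad\omega(0.65)\le2.121734.$$
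By monotonicity and convexity, $\omega(0.385)<2.01$ and $\omega(0.615)<2.102$.

For (a), take $t=1$ and $\beta=\lceil k^{0.49}\rceil$. The inner dimension is $O(k^{0.615})$, so the products cost $O^*(nm^2k^{-0.388})$. Scanning costs $O^*(\beta mjN)=O^*(nm^2k^{-0.385})$. Both are $O^*(nm^2/(jh))$.

For (b), take $t=j$ and $\beta=\lceil k^{0.135}\rceil$. The inner dimension is $O(k^{0.385})$, so the products cost $O^*(nm^2k^{-0.125})$. Scanning costs $O^*(\beta nm^2/h)$, which is the same. ∎

**Proof of Lemma 4.** By the Chernoff bound, $|F\cap R|<|F|/(2j)$ has probability at most $\exp(-|F|/(8j))$. Take a union bound over the members of the family with $|F|\ge CjN\log N$, for a large constant $C$. ∎

**Proof of Lemma 5.** We use the following results for graphs with at most $M$ arcs and polynomially bounded data. As in the cited papers, numbers are stored with polylogarithmically many bits. Here $\alpha=M^{o(1)}$ is at least 1.

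*Min-ratio cycle solver* (Chen et al., 2024, Definition 3.7 and Theorem 3.8; see also Liu, 2025, Section 2.2). This deterministic data structure has parameters $q,\varepsilon\in(0,1)$. It holds lengths $\ell_e>0$, gradients $g_e$ and a real flow $f$, and accepts new arcs with zero flow. A *step* does one of two things:

- it adds to $f$ a circulation $\Delta$ with $\sum_e\ell_e|\Delta_e|=\varepsilon$ and $g\cdot\Delta\le-q\varepsilon$; or
- it certifies that no circulation has $g\cdot\Delta<-\alpha q\sum_e\ell_e|\Delta_e|$.

After a step it reports the flow on some arcs, whose lengths and gradients may then be reset. It ensures that $\ell_e|f_e-\tilde f_e|\le\varepsilon$, where $\tilde f_e$ is the last reported (or initial) value. A sequence of $t$ steps produces at most $t/q$ reports and takes time $(M+t/q)M^{o(1)}$.

*Dynamic spanner* (Bernstein et al., 2022a). Under adaptive insertions and deletions in an undirected graph with lengths, we can w.h.p. maintain a subgraph with $N'M^{o(1)}$ edges that preserves distances within a factor $\alpha$. The amortised update time is $M^{o(1)}$.

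*Static algorithms.* Minimum-cost flows (Chen et al., 2022) and shortest paths with negative lengths (Bernstein et al., 2022b) can be computed in almost-linear time.

We consider flows $f$ with net inflow $\lambda w_v$ at each $v\ne o$. For every such flow and every $y$ with $y_o=0$,
$$\lambda\,w\cdot y=\sum_ef_es_e(y)-\kappa\cdot f.\tag{3}$$
Start with a non-negative flow of minimum cost in the initial network $D_0$. By duality, its cost is $-\lambda\operatorname{val}(D_0)$. Put $x_e=f_e+1$ and $\tilde x_e=\tilde f_e+1$, and define
$$\Phi=\sum_e\Big(\kappa_ex_e+\frac1{x_e}-\ln x_e\Big),\qquad\ell(x)=\frac1x+\frac1{x^2}.$$
The term of arc $e$ has derivative $\kappa_e-\ell(x_e)$.

Run the solver with $\ell_e=\ell(\tilde x_e)$, $g_e=\kappa_e-\ell_e$, $q=1/(8\alpha^2)$ and $\varepsilon=q/10$. Before each batch, take steps until a certificate is returned. Alongside, maintain a spanner for the lengths $\ell_e$, keeping only the shortest of any parallel arcs.

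*The number of steps.* During a step, every value $\xi$ between the old and the new $x_e$ satisfies $|\xi-\tilde x_e|\le2\varepsilon/\ell_e\le2\varepsilon\tilde x_e$. Hence $x_e$ stays positive and $|\ell(\xi)-\ell_e|\le5\varepsilon\ell_e$. The change in $\Phi$ is at most $g\cdot\Delta+5\varepsilon^2\le-q\varepsilon/2$.

An insertion raises $\Phi$ by 1. The initial value of $\Phi$ plus all such increases is at most $-\lambda\operatorname{val}(D_0)+2M$.

The positive flow $x$ has polynomially bounded imbalances, and every directed cycle costs at least 1. Decomposing $x$ into paths and cycles gives $x_e\le\kappa\cdot x+M^{O(1)}$, and so
$$\Phi\ge\kappa\cdot x+\sum_e\frac1{x_e}-M\ln\big(\kappa\cdot x+M^{O(1)}\big).$$
The upper bound on $\Phi$ therefore keeps every $x_e$ and $1/x_e$ polynomially bounded, as the solver and the spanner require.

Apply (3) to an optimal $y$ for the current network $D$. Since $f_e>-1$, we get $\kappa\cdot x\ge-\lambda\operatorname{val}(D)-M$. Thus $\Phi\ge-\lambda\operatorname{val}(D)-O(M\log M)$. By the hypothesis on $\operatorname{val}$, the total decrease in $\Phi$ is $O(M\log M)$. There are consequently $M^{1+o(1)}$ successful steps, reports and spanner updates.

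*Computing $y$.* Let $\eta=\alpha q=1/(8\alpha)$. When a certificate is returned, the difference constraints
$$|g_e+y_v-y_u|\le\eta\ell_e\qquad(e=uv)$$
have a solution $y'$, since a negative cycle would contradict the certificate.

We solve these constraints on the spanner only, by shortest paths, in time $N'M^{o(1)}$. We allow $2\eta$ in place of $\eta$, so that the bounds can be rounded up to multiples of $M^{-O(1)}$. Call the solution $y$, shifted so that $y_o=0$.

Across a spanner arc $e$, the vector $y-y'$ changes by at most $3\eta\ell_e$. Across an arbitrary arc it therefore changes by at most $3\alpha\eta\ell_e$. So every arc satisfies
$$|s_e(y)-\ell_e|=|g_e+y_v-y_u|\le4\alpha\eta\ell_e=\ell_e/2 .$$

All slacks are thus positive, and hence at most 1. This gives $\ell_e\le2$, so $\tilde x_e\ge1$ and $1\le\tilde x_e\ell_e\le2$. As $|x_e-\tilde x_e|\le\varepsilon\tilde x_e$, we conclude that $\frac13\le x_es_e(y)\le4$. Finally, if $z$ satisfies the network, then (3) gives
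$$\lambda\,w\cdot z-\lambda\,w\cdot y=\sum_e(x_e-1)\big(s_e(z)-s_e(y)\big)\ge\frac13\sum_e\frac{s_e(z)}{s_e(y)}-5M,$$
which is (1). ∎
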